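# Dispersion on finite metric graphs: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a Schrödinger operator on a finite metric graph with half-lines attached, with arbitrary self-adjoint vertex conditions. We prove that $\|e^{-itH}P_{ac}\|_{L^1\to L^\infty}\le C|t|^{-1/2}$ holds if and only if the non-real resonances stay away from the real axis. For the Kirchhoff Laplacian the estimate holds on every graph with commensurable edge lengths. For rationally independent lengths it holds exactly on trees with at most one leaf and on leafless trees with one loop attached. On a tadpole with two loops of irrational length ratio there is no $L^1\to L^\infty$ bound at any time. The same happens on the ordinary tadpole for some arbitrarily small potentials.

## 1. Introduction

Let $\mathcal G$ be a metric graph with finitely many edges, at least one of which is a half-line (a *lead*). Let $H=-d^2/dx^2+V$ be self-adjoint on $L^2(\mathcal G)$. We determine when

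$$\|e^{-itH}P_{ac}f\|_{\infty}\le C|t|^{-1/2}\|f\|_{1}\qquad(t\ne0,\ f\in L^1\cap L^2).\tag{D}$$

### Previous results

Ali Mehmeti, Ammari and Nicaise [1] proved (D) for the Kirchhoff Laplacian on the tadpole (one loop and one lead), with $C$ independent of the length of the loop. Without cycles, (D) is known:

- on the line, with a potential [7, 10];
- on star graphs [2, 11], including general vertex conditions and potentials with a finite first moment [15];
- on leafless trees with Kirchhoff conditions [4], and with $\delta$-couplings under a non-degeneracy condition at zero energy [5].

To our knowledge, the best result for general graphs is [3]. It treats Kirchhoff conditions with $V=0$ and gives sufficient conditions. These include factorization hypotheses on the secular determinant and the adjugate matrix, and a uniform lower bound on one factor. For the Y-graph and the tadpole with two loops they require commensurable lengths, and the incommensurable case is left undecided. General vertex conditions are posed as an open problem in [4], and graphs with cycles in [13].

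### Setting

The *core* $K$ is the union of the $E$ finite edges, which have lengths $\ell_e$. There are $N\ge1$ leads, each identified with $[0,\infty)$. After subdividing a lead if necessary, $E\ge1$.

Let $\underline u,\underline u'\in\mathbb C^{2E}\oplus\mathbb C^N$ list the values of $u$ at the ends of all edges and its derivatives there, directed into the edges. Every self-adjoint vertex condition has the form

$$P\underline u=0,\qquad (I-P)\underline u'=\Lambda\underline u,\tag{1}$$

where $P$ is an orthogonal projection, $\Lambda=\Lambda^*$ and $P\Lambda=0$ [6, Theorem 1.4.4]. The potential $V$ is real and integrable, and it vanishes on the leads unless we say otherwise.

We write $H_0$ for the operator with the same $P$ but with $\Lambda=0$ and $V=0$. If $H=H_0$, we call $H$ *scale invariant*. This covers Kirchhoff, Dirichlet and Neumann conditions, with arbitrary magnetic fluxes.

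A *solution at $k$* is a function that satisfies (1) and $-u''+Vu=k^2u$. For $k\neq0$, on the leads it equals
$$\alpha e^{-ikx}+\beta e^{ikx},\qquad \alpha,\beta\in\mathbb C^N.$$
A number $k\ne0$ is a *resonance* if there is a nonzero solution with $\alpha=0$, called a *resonant state*. Otherwise each $\alpha$ determines a unique solution, and we write
$$u(x)=\Psi(x,k)\alpha,\qquad \beta=S(k)\alpha .$$
The row vector $\Psi$ extends analytically to all real $k$ (Lemma 1).

### Results

**Theorem A.** *The estimate (D) is equivalent to each of the following conditions.*

- **(G)** *For some $\delta>0$ there is no resonance with $0<|\operatorname{Im}k|<\delta$.*
- **(U)** $\ \sup\{|\Psi(x,k)|:x\in K,\ k\in\mathbb R\}<\infty$.

*Moreover, if $V_{\rm ext}$ is a real potential on the leads with $(1+x)V_{\rm ext}\in L^1$, then $H+V_{\rm ext}$ satisfies (D) if and only if $H$ does.*

Embedded eigenvalues are allowed, and nothing is assumed at zero energy. Let $r$ be the dimension of the span of the $\ell_e$ over $\mathbb Q$.

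**Theorem B.** *Let $H$ be scale invariant.*

1. *If $r=1$, then (D) holds.*
2. *If (D) holds for the lengths $\ell$, then it holds, with one common constant, for all lengths $\ell'$ that satisfy every rational linear relation satisfied by $\ell$.*

A *leaf* is a vertex of degree one, and a *loop* is an edge from a vertex to itself. Leads count towards the degree, and loops count twice.

**Theorem C.** *Let $\mathcal G$ be connected, with no vertex of degree two, and let $V=0$. Impose a Dirichlet or Neumann condition at each leaf and Kirchhoff conditions elsewhere. The following are equivalent.*

1. *(D) holds for some rationally independent lengths.*
2. *(D) holds for all lengths, with a constant independent of the lengths.*
3. *Every simple cycle is a loop, and the number of loops plus the number of leaves is at most one.*

The main theorem of [1] is the implication 3 ⇒ 2 for the tadpole.

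**Theorem D.** *Suppose that (D) fails for $H$, and that either*

1. *$H_0$ satisfies (D), as it does when $r=1$; or*
2. *$H=H_0$ and $r=2$.*

*Then for every $t\in\mathbb R$ the operator $1_Ke^{-itH}P_{ac}1_K$ has norm one on $L^2$ and is unbounded from $L^1$ to $L^\infty$.*

**Corollary E.**

1. *Consider the Kirchhoff Laplacian on the Y-graph (one lead and two pendant edges), on the tadpole with two loops, or on a circle with leads at two distinct points. If the ratio of the two lengths is rational, (D) holds. If it is irrational, $e^{-itH}P_{ac}$ is unbounded from $L^1$ to $L^\infty$ for every $t$.*
2. *On the Kirchhoff tadpole with $V(x)=\varepsilon x$ on the loop $[0,L]$, where $\varepsilon\ne0$, the operator $e^{-itH}P_{ac}$ is unbounded from $L^1$ to $L^\infty$ for every $t$.*

Part 1 settles the cases left open in [3]. Proposition 9 below removes the zero-energy hypothesis from [5].

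### Method

Deducing dispersion from a Wiener algebra bound is a known strategy [3, 4, 7, 10]. Here we obtain that bound from (G) alone. For the converse, we use a recurrence at very short times to recover the scattering solutions of $H_0$ from the propagator of $H$.

The edge amplitude formalism is standard [6]. Resonances close to the real axis were studied in [8, 9, 14]. In particular, Colin de Verdière and Truc [8] singled out trees with at most one leaf as the graphs that always have a resonance-free strip. Their dichotomy counts embedded eigenvalues as resonances, whereas (G) must distinguish real resonances from non-real ones. Our quadratic bounds on resonance widths are in the spirit of the Fermi golden rule [14].

We use repeatedly the following consequence of Dirichlet's approximation theorem and a diagonal argument.

**Recurrence.** For every countable $\Omega\subset\mathbb R$ there are $\lambda_n\to+\infty$ with $e^{i\lambda_n\omega}\to1$ for all $\omega\in\Omega$.

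## 2. Preliminaries

### 2.1. Scattering solutions

Write $k=\xi+i\eta$, and let $\|\cdot\|_K$ be the norm of $L^2(K)$. Inner products are linear in the first argument.

Condition (1) gives $\langle\underline u',\underline v\rangle=\langle\underline u,\underline v'\rangle$. Hence, for solutions $u$ at $k$ and $v$ at $h$,

$$(k^2-\bar h^2)\langle u,v\rangle_K=\langle u(0),v'(0)\rangle-\langle u'(0),v(0)\rangle,\tag{2}$$

where $u(0),u'(0)\in\mathbb C^N$ are the data at the origins of the leads. Taking $v=u$ gives, for $\xi\ne0$,

$$2\eta\|u\|_K^2=|\alpha|^2-|\beta|^2+\frac{2\eta}{\xi}\operatorname{Im}\langle\beta,\alpha\rangle.\tag{3}$$

So resonances in the upper half-plane are purely imaginary. As in [8], a resonant state at $k=\xi-i\tau$ with $\xi\ne0$ satisfies

$$|\beta|^2=2\tau\|u\|_K^2.\tag{4}$$

In particular, real resonances correspond to positive eigenvalues. From (3) we also get

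$$\|u\|_K\le\eta^{-1/2}|\alpha|,\qquad|\beta|\le3|\alpha|\qquad(0<\eta\le1\le|\xi|).\tag{5}$$

**Lemma 1.** *The resonances have no accumulation point in $\mathbb C$. The functions $\Psi$ and $S$ are meromorphic on $\mathbb C$, with poles only at non-real resonances. For real $k$, the matrix $S(k)$ is unitary and*

$$\Psi(x,-k)=\Psi(x,k)S(k)^*.\tag{6}$$

*Proof.* Take as unknowns $\beta$ and the Cauchy data at one end of each finite edge. Then (1) is a square linear system with coefficients entire in $k$. For $k\neq0$ it is singular exactly at the resonances, so its determinant is not identically zero. This gives discreteness and meromorphy.

By (3), $S(k)$ is unitary at real non-resonant $k\ne0$. So $S$ has no real poles. Fix $\xi_0\in\mathbb R$, possibly zero. Along $k=\xi_0+s(1+i)$ with $s\downarrow0$, identity (3) gives $\|\Psi(\cdot,k)\|_K=O(s^{-1/2})$. This excludes a pole of $\Psi$ at $\xi_0$.

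A solution at $k$ is also a solution at $-k$, with $\alpha$ and $\beta$ exchanged. This gives (6). ∎

**Lemma 2.** *The operator $H$ has no singular continuous spectrum, and its negative spectral subspace is finite-dimensional. Eigenfunctions with eigenvalue $\ge0$ vanish on the leads. For compactly supported $f,g\in L^2$ and $\operatorname{Re}z>0$,*

$$\langle e^{-zH}P_{ac}f,g\rangle=\frac1{4\pi}\int_{\mathbb R}e^{-zk^2}\Big(\iint\Psi(x,k)\Psi(y,k)^*f(y)\overline{g(x)}\,dy\,dx\Big)dk.\tag{7}$$

*Proof.* For non-resonant $k$ with $\operatorname{Im}k>0$, the function $R(k)f=(H-k^2)^{-1}f$ is a multiple of $e^{ikx}$ far out on each lead. It is found from the linear system in Lemma 1 with a different right-hand side. So it continues analytically, in $L^2_{\rm loc}$, to all non-resonant $k\ne0$. Since $H$ is bounded below, its negative spectrum consists of finitely many eigenvalues, each of finite multiplicity.

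Let $k>0$ be non-resonant, and let $R(-k)f=\gamma e^{-ikx}$ far out. Green's formula against the solutions $\Psi(\cdot,k)\alpha$ gives $\int\Psi(y,k)^*f(y)\,dy=2ik\gamma$. The difference $R(k)f-R(-k)f$ is a solution at $k$ with $\alpha=-\gamma$. Therefore
$$R(k)f-R(-k)f=\frac i{2k}\Psi(\cdot,k)\int\Psi(y,k)^*f(y)\,dy.$$
By Stone's formula, the spectral measure is absolutely continuous off a countable set, with kernel $(2\pi)^{-1}\Psi(x,k)\Psi(y,k)^*dk$ for $k>0$. This kernel is even in $k$ by (6), which proves (7).

Finally, for $k^2\ge0$ no nonzero solution of $-u''=k^2u$ is square integrable on a lead. ∎

### 2.2. High energies

Let $b$ range over the $2E$ ends of finite edges, and let $\bar b$ be the opposite end of the same edge. Define
$$(T(k)a)_b=e^{ik\ell_b}a_{\bar b},\qquad \sigma=I-2P=\begin{pmatrix}A&B\\B^*&A'\end{pmatrix}\ \text{ on }\mathbb C^{2E}\oplus\mathbb C^N.$$
Then $\sigma$ is unitary and $T(\bar k)^*T(k)=I$.

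For a solution $u$ at $k\ne0$, put $u^\pm=\frac12(\underline u\pm\underline u'/(ik))$. Then $u^+=(a,\beta)$ and $u^-=(a^-,\alpha)$, and we call $a\in\mathbb C^{2E}$ the *amplitude* of $u$. Condition (1) becomes $u^+=\sigma u^-+\Lambda\underline u/(ik)$. On a finite edge, with $x$ measured from $b$,

$$u(x)=a_be^{ikx}+a_{\bar b}e^{ik(\ell_b-x)}+\frac1{2ik}\int_0^{\ell_b}e^{ik|x-y|}V(y)u(y)\,dy.\tag{8}$$

Let $|\eta|\le1$ and let $|k|$ be large. Then the last term in (8) is $O(|a|/|k|)$, and $a^-=T(k)a+O(|a|/|k|)$. Consequently

$$\|u\|_{L^\infty(K)}\asymp\|u\|_K\asymp|a|,\qquad (a,\beta)=\sigma\big(T(k)a,\alpha\big)+O\Big(\frac{|a|+|\alpha|}{|k|}\Big).\tag{9}$$

For $H_0$ and any $k\ne0$, solutions correspond exactly to triples with $(a,\beta)=\sigma(T(k)a,\alpha)$. So the resonances of $H_0$ are the nonzero zeros of
$$\Delta(k)=\det(I-AT(k)).$$
The amplitude matrix of $\Psi_0$ and the scattering matrix of $H_0$ are

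$$a_0(k)=(I-AT(k))^{-1}B,\qquad S_0(k)=A'+B^*T(k)a_0(k).\tag{10}$$

Write $a(k)$ for the amplitude matrix of $\Psi(\cdot,k)$.

**Lemma 3.** *Let $X\subset\{|\eta|\le1\}$ satisfy $\inf_X|\Delta|>0$. Then $a_0$, $S_0$ and $\Psi_0(x,\cdot)$ are bounded on $X$. For large $k\in X$, the differences $a-a_0$, $S-S_0$ and $\Psi(x,\cdot)-\Psi_0(x,\cdot)$ are $O(1/|k|)$. All bounds are uniform in $x\in K$. This applies to each line $\eta=\eta_0\in(0,1]$.*

*Proof.* On $X$ the matrix $(I-AT(k))^{-1}$ is bounded. Solve (9) for $a$, absorb the error, and use (8). For the last sentence, note that $\|AT(k)\|\le e^{-\eta\min\ell_e}$ when $\eta>0$. ∎

Let $T[\zeta]$ be $T(k)$ with each $e^{ik\ell_e}$ replaced by a variable $\zeta_e$. The function
$$\mathbf a(\zeta)=(I-AT[\zeta])^{-1}B=\sum_{n\in\mathbb N_0^E}\hat a(n)\zeta^n$$
is holomorphic on the open unit polydisc. Hence

$$a_0(k)=\sum_{s\in\mathcal L}c_se^{iks},\qquad \mathcal L=\{n\cdot\ell:n\in\mathbb N_0^E\},\qquad c_s=\sum_{n\cdot\ell=s}\hat a(n),\tag{11}$$

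and the series converges absolutely for $\operatorname{Im}k>0$.

## 3. A resonance gap implies dispersion

**Lemma 4.** *Conditions (G) and (U) are equivalent. If they hold, then $S$ and $\Psi(x,\cdot)$ are holomorphic and bounded on some strip $|\eta|\le\delta\le\frac12$, uniformly in $x\in K$.*

*Proof.* Assume (G), and choose $\delta\le\frac12$ so that there is no non-real resonance in $|\eta|\le2\delta$. By Lemma 1, $\Psi$ is holomorphic there.

Suppose that $\|\Psi(\cdot,\xi_n+i\eta_n)\|_{L^\infty(K)}\to\infty$ with $|\eta_n|\le\delta$. Then $|\xi_n|\to\infty$. Pass to a subsequence on which $\eta_n\to\eta_*$ and $T(\xi_n)$ converges. Then $\Delta(\xi_n+\cdot)$ converges locally uniformly to an entire function $\Delta_*$ with no zeros in the upper half-plane.

Choose a circle $\mathcal C$ about $i\eta_*$, of radius less than $\delta$, on which $\Delta_*\ne0$. By Lemma 3, $\Psi$ is uniformly bounded on the circles $\xi_n+\mathcal C$ for large $n$. The maximum principle gives a contradiction. So $\Psi$ is bounded on the strip, which gives (U). The bound on $S$ follows from (9).

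Conversely, let $u$ be a resonant state at $k=\xi-i\tau$, with $0<\tau\le1\le|\xi|$ and $\|u\|_K=1$. Choose the unit vector $\gamma$ with $S(\xi)\gamma=\beta/|\beta|$, and put $v=\Psi(\cdot,\xi)\gamma$. By (2),
$$(k^2-\xi^2)\langle u,v\rangle_K=-i(k+\xi)|\beta|-i(k-\xi)\langle\beta,\gamma\rangle .$$
Thus $\tau\|v\|_K\ge|\beta|/2$, and (4) gives $\|v\|_K^2\ge1/(2\tau)$. Under (U) this bounds $\tau$ from below. The box $|\xi|,|\eta|\le1$ contains only finitely many resonances, so (G) follows. ∎

Let $\mathcal M$ be the Banach algebra of functions $\int e^{iks}d\mu(s)$, where $\mu$ is a finite complex measure on $\mathbb R$, with the total variation norm. It is closed under complex conjugation. For matrices we use it entrywise.

**Proposition 5.** *If (G) holds, then*
$$W(\ell):=\sum_{s\in\mathcal L}\|c_s\|<\infty,\qquad \sup_{x\in\mathcal G}\|\Psi(x,\cdot)\|_{\mathcal M}<\infty,$$
*and (D) holds.*

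*Proof.* **The principal part.** Take $\delta$ from Lemma 4. By (9), $a(k)$ is bounded for large $k$ in the strip $|\eta|\le\delta$. Choose $\lambda_n\to\infty$ with $e^{i\lambda_n\ell_e}\to1$ for all $e$. If $|\eta|\le\delta$ and $\Delta(k)\ne0$, then Lemma 3 gives $a(k+\lambda_n)\to a_0(k)$.

So $a_0$ is bounded on the strip and has no poles there. By the Neumann series it is also bounded on $\eta\ge\delta$.

For $\eta>0$, (11) gives
$$c_s=\lim_{R\to\infty}\frac1{2R}\int_{-R}^Ra_0(\xi+i\eta)e^{-is(\xi+i\eta)}\,d\xi .$$
By Cauchy's theorem we may move the line to $\eta=-\delta$, since the vertical sides contribute $O(1/R)$. Hence $\|c_s\|\le Ce^{-\delta s}$, and
$$W(\ell)\le C\prod_e(1-e^{-\delta\ell_e})^{-1}<\infty.$$
By (8) and (10), $S_0$ and $\Psi_0(x,\cdot)$, $x\in K$, lie in $\mathcal M$. Their norms are bounded in terms of $E$, $N$ and $W(\ell)$ only.

**The remainder.** Let $F$ be an entry of $S-S_0$ or of $\Psi(x,\cdot)-\Psi_0(x,\cdot)$, with $x\in K$. The following bounds are uniform in $x$.

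The function $F$ is holomorphic and bounded on $|\eta|\le\delta$. By Lemma 3, $|F(k)|\le C/(1+|k|)$ on the line $\eta=\delta/4$. For each real $\xi$, apply the three lines theorem to $\kappa\mapsto F(\xi+\kappa)e^{-\kappa^2}$ on $-\delta\le\operatorname{Im}\kappa\le\delta/4$. This gives
$$|F(\xi+i\eta)|\le C(1+|\xi|)^{-3/5}\qquad(|\eta|\le\delta/4).$$
By Cauchy's estimate, $F'$ obeys the same bound on $\mathbb R$. So $F$ is bounded in the Sobolev space $H^1(\mathbb R)$, which embeds in $\mathcal M$.

This bounds $S$ and $\Psi(x,\cdot)$, $x\in K$, in $\mathcal M$. On the leads, $\Psi(x,k)$ is a row of $e^{-ikx}I+e^{ikx}S(k)$, so the bound holds there too.

**The kernel.** We now have $\Psi(x,k)\Psi(y,k)^*=\int e^{iks}d\mu_{x,y}(s)$ with $\sup_{x,y}\|\mu_{x,y}\|<\infty$. By (7), for $\operatorname{Re}z>0$ the operator $e^{-zH}P_{ac}$ has kernel
$$\frac1{4\sqrt{\pi z}}\int e^{-s^2/(4z)}\,d\mu_{x,y}(s)=O(|z|^{-1/2}).$$
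Letting $z\to it$ gives (D). ∎

## 4. Dispersion implies a resonance gap

**Proposition 6.** *If $H$ satisfies (D), then $H_0$ satisfies (U).*

*Proof.* Let $C_0$ be the constant in (D), and let $f,g\in L^1\cap L^2$. The function $z^{1/2}\langle e^{-zH}P_{ac}f,g\rangle$ is holomorphic on $\operatorname{Re}z>0$, continuous up to the boundary, and $O(|z|^{1/2})$. By (D) and the Phragmén–Lindelöf theorem,

$$|z|^{1/2}|\langle e^{-zH}P_{ac}f,g\rangle|\le C_0\|f\|_1\|g\|_1\qquad(\operatorname{Re}z>0).\tag{12}$$

Let $x\in K$ and let $y$ lie on the $j$-th lead. By (6),
$$\Psi(x,k)\Psi(y,k)^*=e^{iky}\Psi_j(x,k)+e^{-iky}\Psi_j(x,-k).$$
Insert this in (7) and combine the two terms by $k\mapsto-k$.

Choose $\eta_0\in(0,1]$ so that there is no resonance with $0<\eta\le\eta_0$, and move the contour to $\eta=\eta_0$. The vertical sides tend to zero by (5), because $\eta^{-1/2}$ is integrable and $e^{-zk^2}$ decays. Thus, for such $x$ and $y$, the kernel of $e^{-zH}P_{ac}$ is

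$$\mathcal K_z(x,y)=\frac1{2\pi}\int_{\operatorname{Im}k=\eta_0}e^{-zk^2+iky}\Psi_j(x,k)\,dk.\tag{13}$$

On this line $\Psi_j=\Psi_{0,j}+O((1+|k|)^{-1})$, and $\Psi_{0,j}$ is bounded, by Lemma 3. So $\mathcal K_z$ is continuous on each product of edges, and (12) gives $|z|^{1/2}|\mathcal K_z(x,y)|\le C_0$ at every point.

Fix $\epsilon>0$, put $1/(4z)=\epsilon-i\lambda$, and let $|\lambda|\to\infty$. On the line $\eta=\eta_0$,
$$\operatorname{Re}(zk^2)=\frac{\epsilon(\xi^2-\eta_0^2)-2\lambda\xi\eta_0}{4(\epsilon^2+\lambda^2)}\ge c_\epsilon\frac{\xi^2}{\lambda^2}-C_\epsilon .$$
So replacing $\Psi_j$ by $\Psi_{0,j}$ in (13) changes $z^{1/2}\mathcal K_z$ by $O_\epsilon(|\lambda|^{-1/2}\log|\lambda|)$, uniformly in $y\ge0$.

Fix $x$. By (8) and (11), $\Psi_{0,j}(x,k)=\sum_s\gamma_se^{iks}$, where $s$ runs over a countable subset of $[0,\infty)$. The series converges absolutely for $\operatorname{Im}k>0$. Integrating term by term, we obtain
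$$\Big|\sum_s\gamma_se^{-(\epsilon-i\lambda)(s+y)^2}\Big|\le\sqrt{4\pi}\,C_0+o(1)\qquad(|\lambda|\to\infty),$$
uniformly in $y\ge0$.

By recurrence, choose $\lambda_n\to\infty$ with $e^{i\lambda_ns^2}\to1$ for every exponent $s$. Given $\xi\in\mathbb R$, take $y=|\xi|/(2\lambda_n)$ and $\lambda=\pm\lambda_n$, with the sign chosen so that $2\lambda y=\xi$. Dominated convergence gives
$$\Big|\sum_s\gamma_se^{-\epsilon s^2}e^{i\xi s}\Big|\le\sqrt{4\pi}\,C_0\qquad(\xi\in\mathbb R).$$

The function $\sum_s\gamma_se^{-\epsilon s^2}e^{iks}$ is bounded and holomorphic in the upper half-plane and continuous up to $\mathbb R$. So it obeys the same bound for $\operatorname{Im}k>0$. Letting $\epsilon\to0$ gives $|\Psi_{0,j}(x,k)|\le\sqrt{4\pi}\,C_0$ there, and on $\mathbb R$ by continuity. ∎

**Lemma 7.** *Suppose that $H_0$ satisfies (U) and that $H$ fails (G). Then $H$ has resonances $k_n=\xi_n-i\tau_n$ with $|\xi_n|\to\infty$ and $0<\tau_n\le C\xi_n^{-2}$.*

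*Proof.* Resonances are discrete, and those in the upper half-plane are imaginary. So the failure of (G) gives resonances $k=\xi-i\tau$ with $\tau\downarrow0$ and $|\xi|\to\infty$. Normalize the resonant states by $\|u\|_K=1$. By (9), $|a|\asymp1$ and
$$(a,\beta)=\sigma(T(k)a,0)+O(1/|k|).$$
For a unit vector $\gamma$, put $a'=a_0(\bar k)\gamma$. Then
$$(a',S_0(\bar k)\gamma)=\sigma(T(\bar k)a',\gamma),$$
and these vectors are bounded, by Lemma 4 applied to $H_0$.

Take the inner product of the two identities. Since $\sigma$ is unitary and $T(\bar k)^*T(k)=I$, the terms $\langle a,a'\rangle$ cancel. This leaves
$$\langle\beta,S_0(\bar k)\gamma\rangle=O(1/|k|).$$
Because $S_0$ is bounded on a strip, Cauchy's estimate gives $S_0(\bar k)=S_0(\xi)+O(\tau)$, and $S_0(\xi)$ is unitary. Hence $|\beta|=O(1/|k|)$. By (4), $\tau=O(\xi^{-2})$. ∎

**Lemma 8.** *Suppose that $H$ has resonances $k_n=\xi_n-i\tau_n$ with $\tau_n>0$, $|\xi_n|\to\infty$ and $\xi_n\tau_n\to0$. Then for every $t$ the operator $1_Ke^{-itH}P_{ac}1_K$ has norm one on $L^2$ and is unbounded from $L^1$ to $L^\infty$.*

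*Proof.* Let $u_n$ be resonant states with $\|u_n\|_K=1$. By (4), on each lead

$$|u_n(x)|+|u_n'(x)|/|\xi_n|\le C\sqrt{\tau_n}\qquad(0\le x\le|\xi_n|).\tag{14}$$

Fix a smooth $\chi$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. Put $v_n=u_n$ on $K$ and $v_n=\chi(x/|\xi_n|)u_n$ on the leads. Then $v_n\in D(H)$, and (14) gives
$$\|v_n-1_Ku_n\|_2+\|(H-k_n^2)v_n\|_2\le C\sqrt{|\xi_n|\tau_n}\to0.$$
Let $\mu_n=\operatorname{Re}k_n^2$. Since $\operatorname{Im}k_n^2\to0$, we get $\|(H-\mu_n)v_n\|_2\to0$. Since $\mu_n\to\infty$, it follows that $v_n\rightharpoonup0$.

Eigenfunctions with eigenvalue $\ge0$ vanish on the leads, and $k_n^2$ is not real. By (2), these eigenfunctions are orthogonal to $v_n$. The negative spectral subspace is finite-dimensional, so $\|v_n-P_{ac}v_n\|_2\to0$ by Lemma 2. Therefore
$$1_Ke^{-itH}P_{ac}1_Ku_n=e^{-it\mu_n}1_Ku_n+o(1)\quad\text{in }L^2 .$$

The unit vectors $1_Ku_n$ tend weakly to zero. So the operator has norm one and is not compact. An operator bounded from $L^1(K)$ to $L^\infty(K)$ has a bounded kernel, so it is Hilbert–Schmidt and hence compact. ∎

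Now suppose that $H$ satisfies (D). By Proposition 6, $H_0$ satisfies (U). If $H$ failed (G), Lemmas 7 and 8 would contradict (D). Together with Section 3, this proves the equivalences in Theorem A.

## 5. Potentials on the leads

We prove the last assertion of Theorem A. Let $\tilde H=H+V_{\rm ext}$. The tool is the classical factorization of a Schrödinger operator by a positive zero-energy solution.

**Reduction.** On each lead, $g''=V_{\rm ext}g$ has a real solution with $g\to1$ and $g'(x)=-\int_x^\infty V_{\rm ext}g$. For $x\ge x_0$, with $x_0$ large, $w=g'/g$ is bounded and integrable, and $w'+w^2=V_{\rm ext}$. In particular $w'\in L^1$.

Move the segments $[0,x_0]$, with their potentials, into the core, and restart the lead coordinates at $0$. Let $H_1$ be the operator with this enlarged core, no potential on the remaining leads, and the $\delta$-coupling $u'(0-)=u'(0+)+w(0)u(0)$ at each new vertex.

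For real $|k|\ge1$, match the solutions for $H$ and $H_1$ that agree on $K$ and have the same Cauchy data at the old origins of the leads. We have $|\alpha|=|\beta|$ by (3). So Gronwall's inequality shows that matched solutions have comparable $|\alpha|$, and that they are $O(|\alpha|)$ on the added segments. Hence $H_1$ satisfies (U) if and only if $H$ does.

We may therefore replace $H$ by $H_1$. The vertex conditions of $\tilde H$ are then those of $H$, with $u'(0)$ on each lead replaced by $u'(0)-w(0)u(0)$.

**Jost solutions.** On a lead put $y^\pm=\frac12\big(u\pm(u'-wu)/(ik)\big)$. The equation $-u''+V_{\rm ext}u=k^2u$ becomes

$$(y^\pm)'=\pm iky^\pm+wy^\mp .\tag{15}$$

Solutions for $\tilde H$ are obtained from solutions for $H$ by keeping them on $K$ and solving (15) with $(y^-,y^+)(0)=(\alpha,\beta)$.

For $\operatorname{Im}k\ge0$, the Jost solution $J(x,k)=e^{ikx}(p+q)$ has $(y^-,y^+)=e^{ikx}(p,q)$, where
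$$p(x,k)=-\int_x^\infty e^{2ik(s-x)}w(s)q(s,k)\,ds,\qquad q(x,k)=1-\int_x^\infty w(s)p(s,k)\,ds .$$
These functions have three properties.

- By iteration, $p(x,\cdot)$ and $q(x,\cdot)-1$ have the form $\int_0^\infty e^{iks}h(s)\,ds$ with $\|h\|_1\le e^{\|w\|_1}$.
- Integrating by parts in the first equation shows that both are $O((1+|k|)^{-1})$, uniformly in $x$.
- For real $k$, differentiation in $x$ gives $|q|^2-|p|^2=1$.

From now on $p$ and $q$ denote the diagonal matrices of these functions at $x=0$. For real $k\ne0$, the solution of (15) with data $(\alpha,\beta)$ gives $u=J(x,-k)\tilde\alpha+J(x,k)\tilde\beta$, where
$$\tilde\alpha=q\alpha-p\beta,\qquad\tilde\beta=\bar q\beta-\bar p\alpha,\qquad|\tilde\alpha|^2-|\tilde\beta|^2=|\alpha|^2-|\beta|^2 .$$
Since $\|q^{-1}pS\|<1$, the matrix $\Theta=(q-pS)^{-1}$ exists for all real $k$. The scattering matrix of $\tilde H$ is the unitary matrix $\tilde S=(\bar qS-\bar p)\Theta$. Its scattering solutions are

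$$\tilde\Psi=\Psi\Theta\ \text{ on }K,\qquad\tilde\Psi=J(x,-k)+J(x,k)\tilde S\ \text{ on the leads}.\tag{16}$$

Identity (6) and Lemma 2 hold for $\tilde H$, with $J(x,\pm k)$ in place of $e^{\pm ikx}$ in the proofs. Indeed, these pairs have the same Wronskian. The linear system for the resolvent is continuous up to real $k\ne0$, and it is singular there only at real resonances of $H$, because $\tilde\alpha=0$ forces $\tilde\beta=0$. No nonzero solution with $k^2\ge0$ is square integrable on a lead. The negative spectral subspace is finite-dimensional by Bargmann's bound on each lead, since Dirichlet decoupling changes the resolvent by an operator of finite rank.

**Suppose that $H$ satisfies (D).** By Proposition 5, $S\in\mathcal M$. So the entries of $q-pS-I$ are Fourier transforms of $L^1$ functions. Wiener's lemma, applied to the determinant, gives $\Theta\in\mathcal M$. By (16), $\sup_x\|\tilde\Psi(x,\cdot)\|_{\mathcal M}<\infty$. The last step of Proposition 5 then gives (D) for $\tilde H$.

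**Suppose that $\tilde H$ satisfies (D).** Use (5) for large $|k|$ and continuity for bounded $k$. They show that, for small $\eta_0$, the matrix $\Theta$ is holomorphic in $0<\eta\le\eta_0$, continuous up to $\mathbb R$, and equal to $I+O((1+|k|)^{-1})$. So (13) holds for $\tilde H$, with $e^{iky}\Psi_j$ replaced by
$$J_j(y,k)(\Psi\Theta)_j(x,k)=e^{iky}\big(\Psi_{0,j}(x,k)+O((1+|k|)^{-1})\big).$$
The proof of Proposition 6 uses only this expansion, so $H_0$ satisfies (U).

If $H$ failed (G), Lemma 7 would give resonant states $u_n$ of $H$ with $\tau_n>0$, $|\xi_n|\to\infty$ and $\xi_n\tau_n\to0$. Keep them on $K$, and continue them on the leads by (15) with data $(0,\beta_n)$. Gronwall's inequality gives (14). The operators $H$ and $\tilde H$ have the same eigenfunctions with eigenvalue $\ge0$, since these vanish on the leads. The proof of Lemma 8 therefore applies to $\tilde H$ and contradicts (D).

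So $H$ satisfies (G), and hence (D). Theorem A is proved. ∎

## 6. Lengths and topology

**Proof of Theorem B.** If $r=1$, then $\Delta$ has a real period. Its zeros in $|\eta|\le1$ therefore have only finitely many imaginary parts, and (G) holds.

For part 2, Theorem A and Proposition 5 give $W(\ell)<\infty$. The coefficients $\hat a(n)$ do not depend on the lengths, and $n\cdot\ell=m\cdot\ell$ implies $n\cdot\ell'=m\cdot\ell'$. So the coefficients in (11) for $\ell'$ are obtained by grouping those for $\ell$, and $W(\ell')\le W(\ell)$. For a scale invariant operator the remainder in Proposition 5 is zero. That proof then gives (D) with a constant depending only on $E$, $N$ and $W(\ell)$. ∎

**Proposition 9.** *Let $\mathcal G$ be connected and satisfy condition 3 of Theorem C, with vertices of degree two allowed. Impose $\delta$-couplings of arbitrary real strengths, and any self-adjoint condition at the leaf, if there is one. Let $V$ be integrable, with a finite first moment on the leads. If there is a loop, assume that $V$ is symmetric about its midpoint. Then (D) holds.*

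*Proof.* By Theorem A we may take $V=0$ on the leads and prove (U). It suffices to bound $u=\Psi(\cdot,k)\alpha$ for $|\alpha|=1$ and real non-resonant $k$ with $|k|\ge1$.

Put $m=(|u|^2+|u'/k|^2)^{1/2}$. On the leads $m\le2$. By Gronwall's inequality, the values of $m$ on any one edge are comparable, uniformly in $k$.

Remove the loop, if there is one, to obtain a tree. Root it at the leaf or at the vertex of the loop, or anywhere if there is neither. At any other vertex, the vertex condition bounds $m$ on the edge towards the root in terms of $m$ on the remaining edges. By induction from the leads, $m$ is bounded on the whole tree.

On the loop, $u$ is symmetric by uniqueness. Its two inward derivatives at the root are therefore equal, and the vertex condition bounds them. ∎

**Proof of Theorem C.** Proposition 9 gives 3 ⇒ 1, Theorem B gives 1 ⇒ 2, and 2 ⇒ 1 is trivial. It remains to derive a contradiction from 1 and the negation of 3.

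For independent lengths, the $c_s$ are exactly the Taylor coefficients of $\mathbf a$. So Theorem A and Proposition 5 give $\sum_n\|\hat a(n)\|<\infty$.

*Step 1: reduction to a subgraph.* Choose a subgraph $\Gamma$ of one of two types:

- (a) a simple cycle with at least two edges;
- (b) if there is no such cycle, a simple path joining two of the leaves or loops, together with those loops. The path may be a single vertex carrying two loops.

Fix a lead $j$. Let $\Pi$ be a shortest path, possibly trivial, from its vertex to $\Gamma$. It ends at a vertex $v_0$ of $\Gamma$ that is not a leaf.

The entries of $\mathbf a(\zeta)=\sum_m(AT[\zeta])^mB$ are sums over walks that start on a lead. A walk gains a factor $\zeta_e$ each time it traverses $e$. At a Kirchhoff vertex of degree $d$, it gains $2/d$ for a transmission and $2/d-1$ for a reflection.

Consider column $j$ and the rows belonging to $\Gamma$. Keep only the monomials that have degree one in each variable of $\Pi$ and contain no variable outside $\Gamma\cup\Pi$. They come exactly from the walks that follow $\Pi$ and then stay in $\Gamma$.

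Let $\mathcal G'$ be $\Gamma$ with leads attached so that each vertex has its original degree. The monomials we kept sum to $c\prod_{e\in\Pi}\zeta_e$, with $c\ne0$, times a column $a[\zeta]$ of the matrix $\mathbf a$ of $\mathcal G'$. This column belongs to a lead at $v_0$.

From now on we work on $\mathcal G'$. The Taylor coefficients of $a[\zeta]$ are summable, so $a[\zeta]$ is continuous on the closed polydisc. There it satisfies

$$(a[\zeta],\beta[\zeta])=\sigma(T[\zeta]a[\zeta],\alpha),\tag{17}$$

where $\alpha$ is the unit coordinate vector of that lead and the second component defines $\beta[\zeta]$.

*Step 2: an eigenfunction.* Give the edges of $\Gamma$ new lengths $\theta_e$: take $\pi$ for a loop, $\pi/2$ for an edge ending at a Neumann leaf, and $2\pi$ otherwise. On each edge measure $x$ from an end that is not a leaf.

Put $\varphi=\nu_e\sin x$ on the edge $e$ and $\varphi=0$ on the leads. We can choose real $\nu_e\ne0$ so that $\varphi$ is a solution at $k=1$. In case (a), orient the cycle and take all $\nu_e=1$. In case (b), every non-leaf vertex meets exactly two edges of $\Gamma$, so the Kirchhoff conditions determine the $\nu_e$ one after another.

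Let $\phi$ be the amplitude of $\varphi$, and put $\zeta^*_e=e^{i\theta_e}$. Then $(\phi,0)=\sigma(T[\zeta^*]\phi,0)$. Taking the inner product with (17) gives
$$\sum_b\big(1-\zeta_b\overline{\zeta^*_b}\big)\,a_b[\zeta]\,\overline{\phi_b}=0.$$
Let $\zeta$ differ from $\zeta^*$ only in the variable of one edge $e$, with ends $b$ and $\bar b$. Divide by $1-\zeta_e\overline{\zeta_e^*}$ and let $\zeta\to\zeta^*$. By continuity,

$$a_b[\zeta^*]\overline{\phi_b}+a_{\bar b}[\zeta^*]\overline{\phi_{\bar b}}=0\qquad\text{for every edge of }\Gamma.\tag{18}$$

*Step 3: the contradiction.* Let $u$ be the solution at $k=1$, for the lengths $\theta$, given by (17) at $\zeta^*$. On each edge, $u\bar\varphi+u'\bar\varphi'$ equals twice the left side of (18), so it vanishes. At $x=0$ this says $u'(0)=0$. Thus $u=d_e\cos x$ on each edge $e$.

On a loop or an edge ending at a leaf, the vertex conditions force $d_e=0$. On any other edge, $u$ has equal values and zero derivatives at the two ends. So $u$ takes the same value at all non-leaf vertices, and the finite edges contribute nothing to the Kirchhoff sums.

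At a non-leaf vertex $v$ with $n_v$ leads, the Kirchhoff condition therefore reads
$$n_vu(v)=2\sum_{i\text{ at }v}\alpha_i .$$
At $v_0$ this shows that the common value is nonzero. In case (a), any other vertex $v$ has $n_v\ge1$, so $u(v)=0$. In case (b), $u$ vanishes on a loop or a leaf edge, and hence at its non-leaf vertex. Both are contradictions. ∎

## 7. Failure at every time

**Proof of Theorem D.** Case 1 follows from Theorem A and Lemmas 7 and 8. In case 2 we construct the resonances needed for Lemma 8.

Let $\omega=(\omega_1,\omega_2)$, with $\omega_1>0$, be a basis of the additive group generated by the lengths. Then $T(k)$ and $\Delta(k)$ are Laurent polynomials in $e^{ik\omega}=(e^{ik\omega_1},e^{ik\omega_2})$.

Since (G) fails, $\Delta$ has non-real zeros whose imaginary parts tend to zero. Some irreducible factor $Q$ of its Laurent polynomial accounts for infinitely many of them. By compactness, $Q(\zeta)=0$ at some point $\zeta$ of the unit torus.

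*The function $Q(e^{ik\omega})$ has only finitely many real zeros.* Otherwise $Q$ and $Q^*(X)=\overline{Q(1/\bar X_1,1/\bar X_2)}$ would have infinitely many common zeros, because $k\mapsto e^{ik\omega}$ is injective. By Bézout's theorem, $Q$ would divide $Q^*$. The zeros of $Q(e^{ik\omega})$ would then be invariant under $k\mapsto\bar k$. This is impossible, since $\Delta$ has no zeros in the upper half-plane.

We use the following approximation theorem [12, Theorem 440]. If $\vartheta$ is irrational and $c$ is real, then $\operatorname{dist}(m\vartheta-c,\mathbb Z)<3/m$ for infinitely many positive integers $m$. Apply it with $\vartheta=\omega_2/\omega_1$ to the numbers $\xi=(\arg\zeta_1+2\pi m)/\omega_1$. This gives $\xi_n\to\infty$ with $e^{i\xi_n\omega}=\zeta+O(1/\xi_n)$. In particular $T(\xi_n)=T_*+O(1/\xi_n)$ for a unitary matrix $T_*$.

The functions $\kappa\mapsto Q(e^{i(\xi_n+\kappa)\omega})$ converge locally uniformly to a function that vanishes at $0$. The limit is not identically zero, since it is a factor of $\lim\Delta(\xi_n+\kappa)$. By Hurwitz's theorem, $Q(e^{ik\omega})$ has zeros $k_n=\xi_n+\kappa_n$ with $\kappa_n\to0$. They are resonances, and they are non-real for large $n$.

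With $\mathbf L=\operatorname{diag}(\ell_b)$, we have
$$T(k_n)=T_*\big(I+i\kappa_n\mathbf L+O(|\kappa_n|^2+1/\xi_n)\big).$$
Take resonant states $(a_n,\beta_n)=\sigma(T(k_n)a_n,0)$ with $|a_n|=1$, and put $\epsilon_n=|\kappa_n|+1/\xi_n$. Then $(I-AT_*)a_n=O(\epsilon_n)$, so $a_n=\phi_n+O(\epsilon_n)$ with $\phi_n\in\ker(I-AT_*)$.

By unitarity, $\sigma(T_*\phi_n,0)=(\phi_n,0)$. It follows that $\beta_n=O(\epsilon_n)$ and that $\langle a_n,\phi_n\rangle=\langle T(k_n)a_n,T_*\phi_n\rangle$. The last identity gives
$$\kappa_n\langle\mathbf La_n,\phi_n\rangle=O(|\kappa_n|^2+1/\xi_n).$$
Since $|\langle\mathbf La_n,\phi_n\rangle|\ge\min\ell_e-o(1)$, we get $\kappa_n=O(1/\xi_n)$, and so $\beta_n=O(1/\xi_n)$. By (4) and (9), $\operatorname{Im}k_n=O(\xi_n^{-2})$. Lemma 8 now applies. ∎

**Proof of Corollary E.** In part 1, the rational case is Theorem B. Each of the three graphs violates condition 3 of Theorem C, so the irrational case follows from Theorems C and D.

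For part 2, let $u\neq0$ be a real solution of $-u''+\varepsilon xu=k^2u$ on $[0,L]$ with $u(0)=u(L)=0$. Multiplying by $u'$ and integrating gives

$$u'(L)^2-u'(0)^2=-\varepsilon\int_0^Lu^2\,dx\ne0.\tag{19}$$

An eigenfunction of $H$ with positive eigenvalue vanishes on the lead, so it would satisfy $u(0)=u(L)=0$ and $u'(0)=u'(L)$. By (19) there is no such eigenfunction. Hence $H$ has no real resonances.

Now let $u$ be the normalized Dirichlet eigenfunction of index $2n$ on $[0,L]$, with eigenvalue $k^2$, and let $n\to\infty$. By Sturm's theorem, $u'(0)$ and $u'(L)$ have the same sign. By Gronwall's inequality, both are at least a constant times $k$ in modulus. So (19) gives $u'(L)-u'(0)=O(1/k)$.

Extend $u$ to the lead by $k^{-1}(u'(L)-u'(0))\sin kx$. This is a solution at $k$ with $\|u\|_K=1$ and $\alpha=O(k^{-2})$. Since $k$ is not a resonance, $u=\Psi(\cdot,k)\alpha$, and so (U) fails. Theorems A and D complete the proof. ∎
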